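# Overdetermined elliptic problems in topological disks: removing boundary regularity and the canonical family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mira proved a Hopf-type uniqueness theorem for fully nonlinear overdetermined problems in simply connected plane domains. It assumes that a canonical family of solutions exists, that the domain is $C^2$, and that the solution extends as a solution across the boundary. We remove the last two assumptions, and with them all differentiability of the operator. For equations $F(Du,D^2u)=0$ with boundary conditions $u=0$, $H(Du)=1$, where $F$ is even in $Du$ and $H$ is a norm, both of class $C^1$, we also remove the canonical family. Under uniform ellipticity and a sign condition, this problem has exactly one simply connected solution up to translation, and that solution is convex.

## 1. Introduction

Let $\mathbb S$ be the space of symmetric $2\times2$ matrices. For a continuous function $w$ on a domain $\Omega\subset\mathbb R^2$, we write "$w\to c$ at $\partial\Omega$" if $\{|w-c|\ge\varepsilon\}$ is a compact subset of $\Omega$ for every $\varepsilon>0$. The outer unit normal, when it exists, is $\nu$.

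### Known results

Consider an elliptic equation
$$F(u,Du,D^2u)=0. \tag{1}$$
Mira [M, Theorem 2.4] assumes that $F$ is $C^{1,\alpha}$ and that (1) has a *canonical family* $\{v_t\}$. This is a $C^1$ family of solutions whose gradients are orientation-preserving diffeomorphisms onto $\mathbb R^2$, and whose jets $(v_t,Dv_t)$ foliate $\mathbb R\times\mathbb R^2$. Suppose that $v_{t_0}$ has a regular closed zero curve $\partial\Omega_0$, along which $\partial_\nu v_{t_0}=g(\nu)$. His theorem is the following.

> Let $\Omega$ be a bounded simply connected $C^2$ domain. If $u$ solves (1) in a neighbourhood of $\overline\Omega$, and $u=0$, $\partial_\nu u=g(\nu)$ on $\partial\Omega$, then $(\Omega,u)$ is a translate of $(\Omega_0,v_{t_0})$.

He remarks that much less boundary regularity should suffice. The closest other results that we know are these.

- Espinar and Mazet [EM] treat $\Delta u+f(u)=0$ in $C^2$ disks on surfaces, given a family of candidate solutions. Bastos [Ba] treats capillary disks in three-manifolds, again assuming a comparison family and an extension across the boundary. For anisotropic capillary disks see [HN].
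- Gálvez and Mira [GM2] drop ellipticity, for rotationally invariant equations $F(D^2u)=0$ and solutions analytic up to the boundary.
- Silvestre and Sirakov [SS] extend Serrin's theorem [S] to rotationally invariant fully nonlinear equations in regular domains.
- Rough domains are treated by Vogel [V] for isotropic equations in divergence form, and by Figalli and Zhang [FZ] for the anisotropic problem of [CS, WX]. In the latter, the operator is built from the norm in the boundary condition, so the solution is explicit.
- Mei, Wang and Weng [MWW] construct convex hypersurfaces with constant contact angle and even prescribed $k$-th curvature. They prove uniqueness for nearly constant data.

The results in the last three items hold in every dimension. Ours are planar and concern simply connected domains.

### New results

In the first theorem we assume only the following form of ellipticity.

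**(E)** On each compact subset of the domain of $F$ there is a constant $C$ such that $F(z,p,A)=F(z,p,B)=0$ implies $|A-B|^2\le -C\det(A-B)$.

The inequality holds whenever $\operatorname{tr}(a(A-B))=0$ for some matrix $a$ with $\lambda I\le a\le\Lambda I$, $\lambda>0$. So (E) holds for $C^1$ elliptic operators defined on a convex set of matrices, and also for uniformly elliptic Pucci, Bellman and Isaacs operators.

A *comparison family* is a family of $C^2$ solutions $v_t(y)$ of (1), defined for $(t,y)$ in an open subset of $\mathbb R^3$, such that $\det D^2v_t>0$ and
$$(t,y)\mapsto (v_t(y),Dv_t(y))$$
is a $C^1$ diffeomorphism onto an open set $\mathcal J\subset\mathbb R\times\mathbb R^2$. We write its inverse as $(T(z,p),Y(z,p))$. A canonical family, with the $C^1$ dependence on the jet used in [M, §3], is a comparison family with $\mathcal J=\mathbb R^3$.

**Theorem 1.** *Let $F$ satisfy (E) and let $\{v_t\}$ be a comparison family. Let $\Omega\subset\mathbb R^2$ be any simply connected domain, and let $u\in C^2(\Omega)$ solve (1) with $(u,Du)\in\mathcal J$. Suppose that $\{Du=0\}$ is compact, and that $u\to0$ and $T(u,Du)\to t_0$ at $\partial\Omega$. Then $u=v_{t_0}(\cdot-a)$ in $\Omega$ for some $a\in\mathbb R^2$.*

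*In particular, in Mira's setting put $\Gamma=Dv_{t_0}(\partial\Omega_0)=\{g(\nu)\nu:|\nu|=1\}$. His conclusion holds for every bounded simply connected domain $\Omega$ and every solution $u\in C^2(\Omega)$ such that $u\to0$ and $\operatorname{dist}(Du,\Gamma)\to0$ at $\partial\Omega$.*

Here $\partial\Omega$ need not be rectifiable, or even a Jordan curve.

The next two theorems assume no comparison family. Let $H$ be a *gauge*: a convex, positively $1$-homogeneous function on $\mathbb R^2$ that is positive away from $0$. Put $K=\{H<1\}$ and consider
$$F(Du,D^2u)=0\ \text{ in }\Omega,\qquad u\to0\ \text{ and }\ H(Du)\to1\ \text{ at }\partial\Omega. \tag{P}$$
A *solution* is a pair $(\Omega,u)$ with $\Omega$ a bounded domain and $u\in C^2(\Omega)$. For negative solutions that are smooth up to the boundary, the last condition reads $\partial_\nu u=1/H(\nu)$.

We call $(F,H)$ *symmetric* if, for the rotation $R$ by $2\pi/k$ with some integer $k\ge2$,
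$$F(Rp,RMR^{\mathsf T})=F(p,M),\qquad H(Rp)=H(p).$$
For $k=2$ this says only that $F$ and $H$ are even in $p$.

**Theorem 2.** *Let $H$ be a gauge that is $C^1$ away from $0$, and let $F\in C^1(O\times\mathbb S)$, where $O$ is an open neighbourhood of $\overline K$. Assume that $(F,H)$ is symmetric, that $\lambda I\le F_M\le\Lambda I$ with $\lambda>0$, and that $F(p,0)<0$ on $\overline K$.*

*Then (P) has exactly one simply connected solution $(\Omega,u)$, up to translation. The domain $\Omega$ is convex, $u\in C^{1,1}(\overline\Omega)$, $D^2u>0$ in $\Omega$, and a translate of the solution is $R$-invariant. If the data are smooth, then $\Omega$ is smooth, $u\in C^\infty(\overline\Omega)$ and $D^2u>0$ on $\overline\Omega$.*

No relation between $F$ and $H$ is required. For example, the theorem covers $\Delta u=1$ with any $C^1$ norm $H$, and more generally every $C^1$ uniformly elliptic equation $F(D^2u)=0$ with $F(0)<0$.

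For solutions regular up to the boundary, uniqueness needs neither uniform ellipticity nor the sign condition on $F$.

**Theorem 3.** *Let $\mathcal V\subset\mathbb S$ be open and convex, let $F\in C^1(\mathbb R^2\times\mathcal V)$ satisfy $F_M>0$, and let $H$ be a gauge.*

*(a) Suppose that $(F,H)$ is symmetric and $H$ is $C^1$ away from $0$. Up to translation, there is at most one pair consisting of a bounded simply connected $C^2$ domain $\Omega$ and a function $u\in C^2(\overline\Omega)$ with*
$$F(Du,D^2u)=0\ \text{ on }\overline\Omega,\qquad u=0,\quad \partial_\nu u=1/H(\nu)\ \text{ on }\partial\Omega .$$
*If it exists, $\Omega$ and $u$ are convex, and a translate of the pair is $R$-invariant.*

*(b) Assume no symmetry, but let $F$ be $C^{1,\alpha}$. If (P) has a solution $(\Omega_0,v)$ with $\Omega_0$ a convex $C^1$ domain and $v\in C^1(\overline{\Omega_0})$, then every simply connected solution of (P) is a translate of it.*

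Section 7 shows that existence can fail without symmetry, and that uniqueness fails in dimension four.

### Ideas and credits

As in [GM1, M], we compare $D^2u$ with the Hessian of the tangent member of the family. In place of Mira's line field we use the gradient of $T(u,Du)$, which for the torsion equation is Weinberger's $P$-function [W] up to normalization. Its level curves replace $\partial\Omega$ in the index count, so the argument stays in the interior.

Quasiconformal methods were used for related uniqueness theorems on closed surfaces in [GWZ, GMT]. The use of symmetry to eliminate translations in an existence proof follows Guan and Guan [GG]; see also [MWW]. The main step in our existence proof is a diameter bound, obtained by excluding half-strips (Lemma 8).

## 2. Tools

We use the maximum principle, Hopf's lemma, and the Schauder and $L^p$ theories as in [GT]. We also use three planar facts.

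**(T1) Stoilow factorization** [AIM, §5.5]. A $C^1$ map $g$ of a plane domain into $\mathbb R^2$ with $|Dg|^2\le C\det Dg$ has the form $f\circ\chi$. Here $f$ is holomorphic and $\chi$ is an orientation-preserving quasiconformal homeomorphism. In particular $\chi^{-1}\in W^{1,2}_{\rm loc}$.

**(T2) Critical points** [BN]. Let $w\in C^1\cap W^{2,2}_{\rm loc}$ be a nonconstant solution of $a^{ij}w_{ij}+b^iw_i=0$ in a plane domain, where the equation is uniformly elliptic with bounded measurable coefficients. Then the zeros of $Dw$ are isolated and have negative index. Indeed, locally $w_1-iw_2=e^s f\circ\chi$, with $s$ continuous and $f,\chi$ as in (T1).

**(T3) The Morrey–Nirenberg estimate** [BN; GT, §12.2]. Let $w\in W^{2,2}$ solve $a^{ij}w_{ij}=f$ in a disk, with measurable uniformly elliptic coefficients. On the concentric disk of half the radius, $\|w\|_{C^{1,\alpha}}\le C(\|w\|_\infty+\|f\|_\infty)$. The constants $\alpha>0$ and $C$ depend only on the ellipticity constants and the radius.

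## 3. An interior index argument

If a continuous vector field $q$ on $\Omega$ has compact zero set, $\deg q$ denotes its Brouwer degree on any relatively compact open set containing the zeros. This number is unchanged by an orientation-preserving homeomorphic change of the independent variable.

**Lemma 4.** *Let $\Omega$ be a simply connected domain, and let $w\in C^1(\Omega)$ satisfy $w\to0$ at $\partial\Omega$. Suppose that $\{Dw=0\}\subset Z\cup E$, where $Z$ is compact, $w(Z)$ has empty interior, and $E$ is closed and discrete in $\Omega$.*

*Then there are disjoint closed Jordan domains $D_1,\dots,D_r\subset\Omega$, with $r\ge1$, whose interiors cover $Z$. Their boundaries avoid $Z\cup E$, and $Dw$ has winding number $1$ along each $\partial D_i$.*

*Proof.* Since $\Omega$ is diffeomorphic to the plane, we can choose $\eta\in C_c^\infty(\Omega)$ equal to $1$ near $Z$, with $D\eta$ supported in an annulus that avoids $Z\cup E$. Choose $\delta$ with $-\delta\notin w(Z)$, so small that $|\delta D\eta|<|Dw|$ on this support. Put $\tilde w=w+\delta\eta$. Off $Z\cup E$, the fields $D\tilde w$ and $Dw$ are homotopic through nonvanishing fields.

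The set $E$ is countable. So we can choose $0<\varepsilon<\sup|\tilde w|$ such that $|\tilde w|>\varepsilon$ on $Z$ and $|\tilde w|\ne\varepsilon$ on $E$. Then $\{|\tilde w|=\varepsilon\}$ is a nonempty compact regular level set, that is, a finite union of disjoint $C^1$ Jordan curves.

Let $D_1,\dots,D_r$ be the closed domains bounded by the outermost curves. They lie in $\Omega$ because $\Omega$ is simply connected. The set $\Omega\setminus\bigcup D_i$ is connected and not relatively compact, and $|\tilde w|\neq\varepsilon$ on it. Hence $|\tilde w|<\varepsilon$ there, so it avoids $Z$. Finally, $D\tilde w$ is a nonvanishing normal field along $\partial D_i$, so its winding number is $1$. ∎

**Proposition 5.** *Let $\Omega$ be a simply connected domain, and let $\Phi\in C^1(\Omega;\mathbb R^3)$ satisfy $D\Phi=N\sigma$. Here $N$ is a continuous field of $3\times2$ matrices of rank two, and $\sigma$ is a field of $2\times2$ matrices with $|\sigma|^2\le-C\det\sigma$ on each compact set.*

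*Let $P$ be the third component of $\Phi$, and let $q^{\mathsf T}$ be the third row of $N$. Suppose that $P\to0$ at $\partial\Omega$, that $Z=\{q=0\}$ is compact, that $P(Z)$ has empty interior, and that $\deg q\ge0$. Then $\Phi$ is constant.*

*Proof.* The zeros of $\sigma$ need not be isolated, so we first change the differentiable structure of $\Omega$.

*Step 1: charts.* For each $x_0\in\Omega$ choose a linear map $\pi:\mathbb R^3\to\mathbb R^2$ with $\det(\pi N)<0$ on a closed disk around $x_0$. On this disk, $g=\pi\Phi$ satisfies
$$|Dg|^2\le C\det Dg,\qquad D\Phi=N(\pi N)^{-1}Dg .$$
By (T1), the set of points near which $\Phi$ is constant is open and closed. Suppose, for a contradiction, that it is empty.

By (T1) again, $g-g(x_0)=\zeta^m$ near $x_0$. Here $m\ge1$, and $\zeta$ is an orientation-preserving quasiconformal homeomorphism of a neighbourhood of $x_0$ onto a disk in $\mathbb C$. Since $\zeta^{-1}\in W^{1,2}_{\rm loc}$, the chain rule gives the weak derivative of $\Phi$ in the coordinate $\zeta$:
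$$D_\zeta\Phi=N(\pi N)^{-1}D_\zeta(\zeta^m). \tag{2}$$
The right side is continuous, so $\Phi$ is a $C^1$ function of $\zeta$. Fix one such chart for each $x_0$, and let $E$ be the set of centres for which $m>1$.

*Step 2: compatibility.* Let $(\zeta,m,\pi)$ and $(\zeta',m',\pi')$ belong to distinct points $x_0$ and $x_0'$. On the overlap of the charts, $(\zeta')^{m'}=\pi'\Phi+\text{const}$ is a $C^1$ function of $\zeta$. By (2), its Jacobian is positive except possibly at $x_0$ when $m>1$.

If $x_0'$ lies in the chart of $x_0$, it follows that $(\zeta')^{m'}$ is injective near $x_0'$, so $m'=1$. Thus a point of $E$ lies in no chart but its own. Consequently $E$ is closed and discrete, and all transition maps are $C^1$ with positive Jacobian.

The charts make $\Omega$ an oriented $C^1$ surface homeomorphic to the plane, and therefore $C^1$ diffeomorphic to it. After an orientation-preserving homeomorphic change of variable, we may thus assume that $\Omega=\mathbb R^2$ and that all charts are $C^1$ diffeomorphisms. The hypotheses on $P$ and $q$ are unaffected.

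*Step 3: the count.* Now $D\Phi=NS$ for a unique continuous matrix field $S$. In each chart,
$$S=(\pi N)^{-1}\,D_\zeta(\zeta^m)\,D\zeta .$$
Hence $\det S<0$ off $E$. The transpose of $D_\zeta(\zeta^m)$ is multiplication by $m\bar\zeta^{\,m-1}$. So the vector field $S^{\mathsf T}e_1$ vanishes exactly on $E$, with index $1-m<0$ at each zero.

We have $DP=S^{\mathsf T}q$, so Lemma 4 applies to $P$ and gives domains $D_1,\dots,D_r$. Along $\partial D_i$, the Gram–Schmidt process deforms $S^{\mathsf T}$ through invertible matrices to the reflection $q\mapsto\omega\bar q$, where $\omega=S^{\mathsf T}e_1/|S^{\mathsf T}e_1|$. Therefore
$$r=\sum_i\operatorname{wind}(DP,\partial D_i)=\sum_i\operatorname{wind}(S^{\mathsf T}e_1,\partial D_i)-\deg q\le0 .$$
This contradicts $r\ge1$. ∎

**Proof of Theorem 1.** For $(z,p)\in\mathcal J$, let $B(z,p)$ be the Hessian of $v_{T(z,p)}$ at $Y(z,p)$. It is continuous and definite. Differentiating the identities $Y(v_t,Dv_t)=y$ and $T(v_t,Dv_t)=t$ in $y$ gives
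$$Y_z\,p^{\mathsf T}+Y_pB=I,\qquad T_z\,p+B\,T_p=0. \tag{3}$$
Since $DT\ne0$, the second identity shows that $T_z\neq0$.

Evaluate these functions at $(u(x),Du(x))$, and set
$$\Phi=(x-Y,\;T-t_0),\qquad \sigma=D^2u-B,\qquad N=\begin{pmatrix}-Y_p\\ T_p^{\mathsf T}\end{pmatrix}.$$
By (3), $D\Phi=N\sigma$. The matrix $N$ has rank two because $(T,Y)$ is a diffeomorphism. Condition (E) gives the required inequality for $\sigma$.

By (3), $q=T_p=-T_zB^{-1}Du$. The matrix $-T_zB^{-1}$ is definite, so $Z=\{Du=0\}$ and $\deg q=\deg Du$. By the Morse–Sard theorem for $C^2$ functions of two variables, $u(Z)$ is a null set. So is $P(Z)$, its image under the $C^1$ map $z\mapsto T(z,0)-t_0$. Lemma 4, applied to $u$ with $E=\emptyset$, gives $\deg Du\ge1$.

By Proposition 5, $\Phi$ is constant. Hence $T\equiv t_0$ and $Y=x-a$, which means that $u(x)=v_{t_0}(x-a)$.

In Mira's setting, $\Gamma$ is compact, $0\notin\Gamma$, and $T=t_0$ on $\{0\}\times\Gamma$. So the first part applies. Moreover, $x-a=Y(u,Du)$ approaches $\partial\Omega_0$ as $x$ approaches $\partial\Omega$. Thus $\Omega-a$ is a bounded domain whose boundary lies in the Jordan curve $\partial\Omega_0$, and it must equal $\Omega_0$. ∎

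## 4. One convex solution suffices

In this section $F$ is a $C^1$ elliptic operator as in Theorem 2 or Theorem 3. No symmetry is used.

Let $u$ be a $C^2$ solution of $F(Du,D^2u)=0$. Difference quotients and $L^p$ estimates give $u\in W^{3,2}_{\rm loc}$. Each directional derivative $u_e$, $|e|=1$, satisfies
$$Lu_e=0,\qquad L=a^{ij}\partial_{ij}+b^i\partial_i,\quad a=F_M(Du,D^2u),\quad b=F_p(Du,D^2u). \tag{4}$$

**Lemma 6.** *If $(\Omega,u)$ solves (P), then no $u_e$ is constant, and $Du(\Omega)\subset K$.*

*Proof.* The function $u$ tends to $0$ at both ends of every chord of $\Omega$. If $u_e$ were constant, this would force $u\equiv0$, contrary to $H(Du)\to1$.

The upper limit of $u_e$ at $\partial\Omega$ is at most $\max_{p\in\overline K}p\cdot e$. By the strong maximum principle, $u_e<\max_{p\in\overline K}p\cdot e$ in $\Omega$. This holds for all $e$, and $K$ is convex, so $Du\in K$. ∎

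**Lemma 7.** *Suppose that (P) has a solution $(\Omega_0,v)$ with $\Omega_0$ convex and $\det D^2v>0$ in $\Omega_0$. Then every simply connected solution is a translate of it.*

*Proof.* The function $v$ is strictly convex or strictly concave, so $Dv$ is an injective local diffeomorphism. By Lemma 6 and the boundary condition, $Dv:\Omega_0\to K$ is proper. It is therefore a diffeomorphism onto $K$. Thus $v_t=v+t$ is a comparison family with
$$\mathcal J=\mathbb R\times K,\qquad T(z,p)=z-v\big((Dv)^{-1}(p)\big).$$

Let $(\Omega,u)$ be a simply connected solution. By Lemma 6, its jets lie in $\mathcal J$. The boundary conditions for $u$ and $v$ show that $\{Du=0\}$ is compact and that $T(u,Du)\to0$ at $\partial\Omega$. Theorem 1 gives $u=v(\cdot-a)$, with $\Omega-a\subset\Omega_0$. Since $H(Dv)<1$ in $\Omega_0$, no boundary point of $\Omega-a$ lies in $\Omega_0$. Hence $\Omega-a=\Omega_0$. ∎

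## 5. Proof of Theorem 2

By Lemma 7, it remains to construct one solution with the stated properties.

Throughout this section, all data satisfy the hypotheses of Theorem 2 with the same rotation $R$. We write $(F_j,H_j)\to(F,H)$ if the ellipticity constants are uniform, $F_j\to F$ in $C^1_{\rm loc}(O'\times\mathbb S)$ for some neighbourhood $O'$ of $\overline K$, and $H_j\to H$ locally uniformly.

### 5.1. Convex pairs

A *convex pair* consists of a nonempty open convex set $\Omega$, possibly unbounded, and a convex function $v\in C^1(\overline\Omega)\cap C^2(\Omega)$ such that
$$v\le0,\quad Dv\in\overline K,\quad F(Dv,D^2v)=0\ \text{ in }\Omega;\qquad v=0,\quad H(Dv)=1\ \text{ on }\partial\Omega.$$
The constants $c,C>0$ in the following facts are uniform along convergent sequences of data.

**(i)** Since $D^2v\ge0$, ellipticity gives $\lambda\Delta v\le-F(Dv,0)\le\Lambda\Delta v$. Hence $\Delta v\ge c$ and $0\le D^2v\le CI$. In particular $v<0$ in $\Omega$.

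**(ii)** Integrating $\Delta v$ over a disk of radius $\rho$ in $\Omega$ gives $c\pi\rho^2\le2\pi\rho\max_{\overline K}|p|$. So the inradius of $\Omega$ is bounded, and therefore so is $|v|$.

**(iii)** Let $x_0\in\partial\Omega$. On $\overline\Omega$,
$$Dv(x_0)\cdot(x-x_0)\le v(x)\le Dv(x_0)\cdot(x-x_0)+\tfrac C2|x-x_0|^2 .$$
Consider the open disk on which the right side is negative. It avoids $\partial\Omega$ by the second inequality. By the first, it meets the segment from $x_0$ to any point of $\Omega$. So it lies in $\Omega$. Thus $\Omega$ satisfies a uniform interior disk condition, and $\partial\Omega$ is $C^1$ with $\nu=Dv/|Dv|$.

**(iv)** Applying (T3) to (4) gives interior $C^{2,\alpha}$ estimates for $v$.

**(v)** If $\Omega$ is bounded, then $D^2v>0$ in $\Omega$. Indeed, by Lemma 6 and (T2), any zero of $Dv_e=D^2v\,e$ is isolated and has negative index. But $e\cdot Dv_e\ge0$, so any isolated zero has index $0$.

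Facts (i)–(iv) give compactness, by the theorems of Blaschke and Arzelà–Ascoli. Let $(\Omega_j,v_j)$ be convex pairs for $(F_j,H_j)\to(F,H)$, and suppose that all $\overline{\Omega_j}$ meet a fixed bounded set. Then a subsequence converges to a convex pair $(\Omega,v)$ for $(F,H)$. Here the closures converge in the local Hausdorff sense, $v_j\to v$ in $C^2_{\rm loc}(\Omega)$, and $(v_j,Dv_j)(x_j)\to(v,Dv)(x)$ whenever $x_j\in\overline{\Omega_j}$ and $x_j\to x$.

### 5.2. The diameter bound

**Lemma 8.** *If $F$ and $H$ are even in $p$, there is no convex pair with*
$$\{se_1:s\ge0\}\subset\overline\Omega\subset\{x_1\ge0\}.$$

*Proof.* Suppose that $(\Omega,v)$ is such a pair. We show that $v$ decreases to a solution on a strip, and that this strip solution is too unstable to be approached from above.

*Step 1: the limiting strip.* We have $\Omega+se_1\subset\Omega$ for $s\ge0$. The function $v$ is convex and bounded above, so it is nonincreasing in $x_1$. As $s\to\infty$, the sets $\Omega-se_1$ increase to a horizontal strip, of finite width by (ii). After a vertical translation this strip is $\{|t|<\ell\}$, where $t=x_2$. The functions $v(\cdot+se_1)$ decrease to a function $U(t)$. By compactness, $U$ and the strip form a convex pair.

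The equation for $U$ can be written $U''=m(U')$, where $m$ is positive, even and $C^1$. So $U\in C^3[-\ell,\ell]$, and $U$ is symmetric about its minimum point. Since $U(\pm\ell)=0$, the function $U$ is even.

We claim that
$$v>U\quad\text{on }\overline\Omega. \tag{5}$$
The function $v-U\ge0$ solves a linear uniformly elliptic equation with bounded coefficients. It is not identically zero, because $\Omega$ has boundary points with $|t|<\ell$. So it is positive in $\Omega$. If it vanished at a boundary point, then $|t|=\ell$ there. Both gradients would point along the outer normal of the strip and lie on $\partial K$, so they would coincide. This contradicts Hopf's lemma, which applies by (iii).

*Step 2: a subsolution of the linearized problem.* Let $L$ be the operator (4) for $U$. Its coefficients are continuous functions of $t$. Since $F$ is even in $p$, the matrix $a$ is even in $t$ and the vector $b$ is odd. On the lines $t=\pm\ell$ define
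$$\mathcal B\varphi=n\cdot D\varphi-\gamma\varphi,\qquad n=DH(U'e_2),\qquad \gamma=U''/(U')^2>0 .$$
Then $n(-\ell)=-n(\ell)$, and $n_2U'=1$ by Euler's identity. The function $U'$ satisfies $LU'=0$ and $\mathcal BU'=0$. So the even function $\psi=\sqrt{1+(U')^2}$ satisfies
$$L\psi=a^{22}(U'')^2\psi^{-3}>0,\qquad \mathcal B\psi=-\gamma/\psi<0 .$$

Next we find $\xi=x_1+\chi(t)$, with $\chi\in C^2[-\ell,\ell]$, such that
$$\psi L\xi+2a(D\psi,D\xi)=0,\qquad n\cdot D\xi=0\ \text{ on }t=\pm\ell. \tag{6}$$
The first equation reads
$$\psi\,(a^{22}\chi''+b^1+b^2\chi')+2\psi'(a^{12}+a^{22}\chi')=0 .$$
It has the form $\chi''=\alpha_1(t)\chi'+\alpha_0(t)$, with $\alpha_0$ and $\alpha_1$ continuous and odd. By uniqueness for the initial value problem at $t=0$, the derivative $\chi'$ of every solution is even. Choose a solution with $n_1+n_2\chi'=0$ at $t=\ell$. Since $n(-\ell)=-n(\ell)$, the same condition holds at $t=-\ell$. This gives (6).

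Let $\eta(s)=\frac12+\cos s$, and consider the compact set
$$Q=\{|t|\le\ell,\ |\varepsilon\xi|\le2\pi/3\}.$$
We call the two arcs $|\varepsilon\xi|=2\pi/3$ its *ends*. The function $\eta=\eta(\varepsilon\xi)$ is nonnegative on $Q$ and vanishes on the ends. By (6) and the identity $\eta''=\frac12-\eta$,
$$L(\psi\eta)=\eta\,\big[L\psi-\varepsilon^2\psi\,a(D\xi,D\xi)\big]+\tfrac12\varepsilon^2\psi\,a(D\xi,D\xi),\qquad \mathcal B(\psi\eta)=\eta\,\mathcal B\psi\le0 .$$
Fix $\varepsilon>0$ so small that the bracket is positive. Then $L(\psi\eta)>0$ on $Q$.

Fix $A$ so large that
$$\mathcal B\cosh(At)=\frac{A\sinh(A\ell)}{U'(\ell)}-\gamma\cosh(A\ell)>0.$$
For small $\varepsilon'>0$, the function $\varphi=\psi\eta-\varepsilon'\cosh(At)$ satisfies:

- $L\varphi>0$ on $Q$;
- $\mathcal B\varphi<0$ on $Q\cap\{|t|=\ell\}$;
- $\varphi<0$ on the ends of $Q$;
- $\varphi(x^*)>0$ at the point $x^*$ where $t=\xi=0$.

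*Step 3: nonlinear barriers.* Put $U_\delta=U+\delta\varphi$. Uniformly on $Q$,
$$F(DU_\delta,D^2U_\delta)=\delta L\varphi+o(\delta).$$
At a point of $Q$ where $U_\delta=0$, we have $t=\pm\ell-\delta\varphi/U'(\pm\ell)+o(\delta)$. Hence, uniformly over such points,
$$H(DU_\delta)=1+\delta\Big(n\cdot D\varphi-\frac{n_2U''}{U'}\varphi\Big)+o(\delta)=1+\delta\,\mathcal B\varphi+o(\delta).$$
Here the right side is evaluated at the point of $\{t=\pm\ell\}$ with the same value of $\xi$. So there is $\delta_0>0$ such that, for $0<\delta\le\delta_0$,
$$F(DU_\delta,D^2U_\delta)>0\ \text{ on }Q,\qquad H(DU_\delta)<1\ \text{ on }Q\cap\{U_\delta=0\}. \tag{7}$$

*Step 4: sweeping.* Replace $(\Omega,v)$ by $(\Omega-se_1,v(\cdot+se_1))$, with $s$ so large that $x^*\in\Omega$ and $v(x^*)<U_{\delta_0}(x^*)$. By (5), there is $\delta\in(0,\delta_0)$ such that $U_\delta\le v$ on $Q\cap\overline\Omega$, with equality at some point $x_0$. Then $\varphi(x_0)>0$, so $x_0$ is not on an end of $Q$.

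If $x_0\in\Omega$, then $DU_\delta=Dv$ and $D^2U_\delta\le D^2v$ at $x_0$. So $F(DU_\delta,D^2U_\delta)\le0$ there, contradicting (7).

If $x_0\in\partial\Omega$, then $U_\delta(x_0)=0$ and $D(v-U_\delta)=-\mu Dv$ at $x_0$ for some $\mu\ge0$. So $H(DU_\delta(x_0))=1+\mu\ge1$, again contradicting (7). ∎

**Lemma 9.** *Let $(\Omega_j,v_j)$ be bounded $R$-invariant convex pairs for $(F_j,H_j)\to(F,H)$. Then the sets $\Omega_j$ are uniformly bounded.*

*Proof.* By convexity and invariance, $0\in\Omega_j$. Let $x_j$ be a point of $\overline{\Omega_j}$ farthest from $0$.

If $k\ge3$, the convex hull of the $R$-orbit of $x_j$ contains a disk of radius $|x_j|/2$. So $|x_j|$ is bounded by (ii).

Let $k=2$, and suppose that $|x_j|\to\infty$ along a subsequence. After passing to a further subsequence and rotating coordinates, $-x_j/|x_j|\to e_1$. The set $\overline{\Omega_j}-x_j$ contains the segment $[0,-x_j]$ and lies in the half-plane $\{x\cdot x_j\le0\}$. A limit of the translated pairs contradicts Lemma 8. ∎

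### 5.3. Smooth data

For smooth data, call a convex pair *regular* if it is bounded and $R$-invariant, $\partial\Omega$ is smooth, $v\in C^\infty(\overline\Omega)$, and $D^2v>0$ on $\overline\Omega$.

**Lemma 10.** *Suppose that $(F_j,H_j)\to(F,H)$, that all these data are smooth, and that all their derivatives converge locally uniformly (away from $0$ for $H_j$). If each $(F_j,H_j)$ has a regular pair, then so does $(F,H)$.*

*Proof.* By Lemma 9, a subsequence of the pairs converges to a bounded $R$-invariant convex pair. We show that it is regular.

*Step 1: higher estimates.* We drop the index $j$. Interior estimates of all orders follow from (iv) and Schauder theory.

Near a boundary point, choose coordinates in which the normal at that point is $e_2$. By (i) and (iii), we may use $(x_1,z)=(x_1,v(x))$ as coordinates ranging over a half-disk in $\{z\le0\}$ of fixed radius. Write $x_2=W(x_1,z)$. Then $W$ is bounded in $C^2$, $W_z\ge c$, and
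$$Dv=\frac{(-W_1,1)}{W_z},\qquad D^2v=-\frac1{W_z}J^{-\mathsf T}D^2W\,J^{-1},\qquad J=\begin{pmatrix}1&0\\W_1&W_z\end{pmatrix}.$$
Thus $W$ solves a smooth uniformly elliptic equation $G(DW,D^2W)=0$. The boundary condition says that
$$\Theta:=W_z-H(-W_1,1)$$
vanishes on $z=0$. Differentiating the equation once shows that $G^{ij}\Theta_{ij}$ is a smooth function of $(DW,D^2W)$, where $(G^{ij})=G_M$. In particular it is bounded. Odd reflection across $z=0$ and (T3) bound $\Theta$ in $C^{1,\alpha}$ on a smaller half-disk.

Now $D\Theta=D^2W\beta$, where $\beta=(H_{p_1}(-W_1,1),1)$. The symmetric matrices $M$ with $M\beta=D\Theta$ form a line parallel to $\beta^\perp\otimes\beta^\perp$. Along this line, $G(DW,\cdot)$ has derivative bounded below by a positive constant. Hence $D^2W$ is a smooth function of $(DW,D\Theta)$, and $W$ is bounded in $C^{2,\alpha}$.

If $W$ is bounded in $C^{r,\alpha}$ with $r\ge2$, the Schauder estimates for the Dirichlet problem bound $\Theta$ in $C^{r,\alpha}$ on a smaller half-disk. This in turn bounds $W$ in $C^{r+1,\alpha}$. So the limit pair $(\Omega,v)$ is smooth up to the boundary.

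*Step 2: positivity of the Hessian on the boundary.* By (v), $D^2v>0$ in $\Omega$. Along $\partial\Omega$, let $\tau$ be the unit tangent, let $\kappa=D^2v(\tau,\tau)/|Dv|$ be the curvature, and put $n=DH(Dv)$. Euler's identity gives $n\cdot\nu>0$. Differentiating $H(Dv)=1$ once and twice along $\partial\Omega$ gives
$$D^2v(n,\tau)=0,\qquad D^3v(n,\tau,\tau)=-D^2H(D^2v\,\tau,D^2v\,\tau)+\kappa\,D^2v(n,\nu). \tag{8}$$

Suppose that $D^2v$ is singular at $x_0\in\partial\Omega$. By the first identity, $D^2v(x_0)e=0$ for $e=\tau(x_0)$ or for $e=n(x_0)/|n(x_0)|$. Put $w=v_{ee}$, so that $w>0$ in $\Omega$ and $w(x_0)=0$.

Let $L$ be the operator (4) for $v$. Differentiating the equation twice gives
$$|Lw|\le C\big(|Dv_e|^2+|D^2v_e|^2\big).$$
Convexity gives $|Dv_e|^2\le Cw$. In the basis $e,e^\perp$, two of the three entries of $D^2v_e$ are components of $Dw$, and the third is determined by $Lv_e=0$. So $|D^2v_e|\le C(|Dw|+|Dv_e|)$. Therefore $|Lw|\le C(|Dw|+w)$, and Hopf's lemma gives
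$$\tau\cdot Dw=0,\qquad n\cdot Dw<0\qquad\text{at }x_0. \tag{9}$$

If $e=\tau$, then $\kappa(x_0)=0$. So (8) gives $n\cdot Dw(x_0)=0$, contradicting (9).

If $e=n/|n|$, then (8) and the convexity of $H$ give $D^2v_e(\tau,\tau)\le0$ at $x_0$. By (9), $D^2v_e(n,\tau)=0$ and $D^2v_e(n,n)<0$ there. Since $Dv_e(x_0)=0$, we obtain $Lv_e(x_0)<0$, contradicting (4). ∎

**Proposition 11.** *All smooth data $(F,H)$ admit a regular pair.*

*Proof.* Choose $\rho>0$ with $\{|p|<\rho\}\subset K$. For $s\in[0,1]$ set
$$F_s=(1-s)(\operatorname{tr}M-2)+sF,\qquad H_s=(1-s)|p|/\rho+sH .$$
Then $K_s=\{H_s<1\}$ is contained in $K$, so these data satisfy the hypotheses of Theorem 2.

Let $\mathcal I$ be the set of $s$ for which a regular pair exists. It contains $0$, with $v=(|x|^2-\rho^2)/2$. It is closed by Lemma 10. We prove that it is open.

For a regular pair, $Dv$ is an embedding of $\overline\Omega$ that takes $\partial\Omega$ into $\partial K_s$. So it is a diffeomorphism onto $\overline{K_s}$. The Legendre transform $V$ of $v$ is $R$-invariant, has $D^2V>0$ on $\overline{K_s}$, and solves
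$$F_s\big(p,(D^2V)^{-1}\big)=0\ \text{ in }K_s,\qquad p\cdot DV-V=0\ \text{ on }\partial K_s. \tag{10}$$
The boundary condition is oblique because $0\in K_s$.

Conversely, let $V\in C^{2,\alpha}(\overline{K_s})$ be an invariant solution of (10) with $D^2V>0$ on $\overline{K_s}$. It is smooth by Schauder theory. Put $\Omega=DV(K_s)$, and define $v$ by $v(DV(p))=p\cdot DV-V$. This expression increases along rays from $p=0$, so $v<0$ in $\Omega$. The Jordan curve $\partial\Omega$ then has curvature $D^2v(\tau,\tau)/|Dv|>0$. So $\Omega$ is convex, and $(\Omega,v)$ is a regular pair.

The linearization of (10) is
$$h\mapsto\big(-c^{ij}h_{ij},\ (p\cdot Dh-h)|_{\partial K_s}\big),\qquad (c^{ij})=(D^2V)^{-1}(F_s)_M(D^2V)^{-1}>0 .$$
If $p\cdot Dh-h$ is replaced by $p\cdot Dh+h$, this becomes an isomorphism $C^{2,\alpha}\to C^{\alpha}\times C^{1,\alpha}$ [GT, Theorem 6.31] that commutes with $R$. The difference of the two operators is compact. So the linearization is Fredholm of index zero between the $R$-invariant subspaces.

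Let $h$ be an invariant element of its kernel. Apply Proposition 5 on $K_s$ with
$$\Phi=(Dh,\ p\cdot Dh-h),\qquad \sigma=D^2h,\qquad N=\begin{pmatrix}I\\p^{\mathsf T}\end{pmatrix},\qquad q=p .$$
It shows that $Dh$ is constant. Invariance forces $Dh=0$, and the boundary condition then gives $h=0$. So the linearization is invertible on invariant functions.

Finally, pull the sets $\overline{K_s}$ back to a fixed disk by radial diffeomorphisms that commute with $R$ and depend smoothly on $s$. The implicit function theorem shows that $\mathcal I$ is open. Hence $1\in\mathcal I$. ∎

### 5.4. Conclusion

Let $(F,H)$ be as in Theorem 2. Mollify $F$ and average over the powers of $R$. Smooth $H$ by convolution over the rotation group, which preserves convexity, homogeneity and $R$-invariance. This gives smooth data $(F_j,H_j)\to(F,H)$, which satisfy the hypotheses of Theorem 2 for large $j$.

By Proposition 11 they have regular pairs. By Lemma 9, a subsequence converges to a bounded $R$-invariant convex pair $(\Omega,v)$ for $(F,H)$. By (i) and (v), $v\in C^{1,1}(\overline\Omega)$ and $D^2v>0$ in $\Omega$. Lemma 7 shows that every simply connected solution of (P) is a translate of this one. The assertion about smooth data follows from Proposition 11 and uniqueness. ∎

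## 6. Proof of Theorem 3

**(a)** Take two such pairs, possibly equal. By Lemma 6, their gradients lie in $\overline K$. We construct an operator $\tilde F$ as in Theorem 2 for which both are still solutions.

Let $\mathcal C_0\subset\mathcal V$ be the compact set consisting of their Hessians and the conjugates of these by powers of $R$. Choose a compact convex set $\mathcal C\subset\mathcal V$ containing $\mathcal C_0$ in its interior. Restrict $p$ to a large disk. Then $\lambda I\le F_M\le\Lambda I$ for $M\in\mathcal C$, with some $\lambda,\Lambda>0$. Put
$$G(p,M)=\min_{A\in\mathcal C}\Big[F(p,A)+\max_{\lambda I\le a\le\Lambda I}\operatorname{tr}\big(a(M-A)\big)\Big],\qquad M\in\mathbb S.$$
The function $G$ is continuous and equals $F$ for $M\in\mathcal C$. For $X\ge0$ it satisfies
$$\lambda\operatorname{tr}X\le G(p,M+X)-G(p,M)\le\Lambda\operatorname{tr}X.$$

Let $G_\varepsilon$ be a mollification of $G$. Let $0\le\theta(M)\le1$ be a smooth cutoff supported in $\mathcal C$ and equal to $1$ on $\mathcal C_0$. The operator $\theta F+(1-\theta)G_\varepsilon$ is $C^1$. It is uniformly elliptic for small $\varepsilon$, because the error term $(F-G_\varepsilon)D\theta$ in its $M$-derivative tends to $0$ uniformly. Let $\tilde F$ be its average over the powers of $R$. Then $(\tilde F,H)$ is symmetric, and both pairs solve (P) for $\tilde F$.

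It remains to check the sign condition. Let $(\Omega,u)$ be one of the pairs, and suppose that $\tilde F(p,0)\ge0$ for some $p\in\overline K$. Subtracting this from $\tilde F(Du,D^2u)=0$ shows that $w=u-p\cdot x$ satisfies a linear uniformly elliptic inequality $a^{ij}w_{ij}+b^iw_i\le0$ with bounded coefficients.

Since $w$ is not constant, its minimum is attained only on $\partial\Omega$. At a minimum point, Hopf's lemma gives $Dw=-\mu\nu$ with $\mu>0$. Then $p=(1/H(\nu)+\mu)\nu$, so $H(p)>1$, a contradiction. Thus Theorem 2 applies to $\tilde F$ and proves (a).

**(b)** We follow the classical proof of the Radó–Kneser–Choquet theorem. On $\partial\Omega_0$ we have $Dv=\pm\nu/H(\pm\nu)$, with a fixed sign. So $Dv$ runs once around $\partial K$, weakly monotonically.

Suppose that $D^2v(x_0)e=0$ for some $x_0\in\Omega_0$ and some unit vector $e$. Put $w=v_e-v_e(x_0)$. Since $K$ is convex, each of the sets $\{w>0\}$ and $\{w<0\}$ meets $\partial\Omega_0$ in a connected set. By (4) and the maximum principle, every component of either set in $\overline{\Omega_0}$ meets $\partial\Omega_0$. So both sets are connected.

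On the other hand, $w$ is a nonconstant solution of an elliptic equation with Hölder coefficients, and $w$ and $Dw$ vanish at $x_0$. By Bers' theorem [Be], after a linear change of variables, $w$ is asymptotic at $x_0$ to a nonzero homogeneous harmonic polynomial of degree at least two. So there are four segments issuing from $x_0$ on which the signs of $w$ alternate in cyclic order. Joining the two positive segments inside $\{w>0\}$ gives a Jordan curve through $x_0$ that separates two points of $\{w<0\}$. This is a contradiction.

Hence $\det D^2v$ never vanishes in $\Omega_0$. It is nonnegative at an interior extremum of $v$, so it is positive everywhere. Lemma 7 completes the proof. ∎

## 7. Two examples

**Existence can fail without symmetry.** Consider $\Delta u=1+\frac12u_1$ with $H(p)=|p|$. These data satisfy every hypothesis of Theorem 2 except symmetry. Suppose that $u\in C^2(\overline\Omega)$ were a solution on a bounded $C^2$ domain. Then
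$$\int_\Omega u_1\Delta u=\int_{\partial\Omega}\big(u_1\partial_\nu u-\tfrac12|Du|^2\nu_1\big)=\tfrac12\int_{\partial\Omega}\nu_1=0,\qquad\int_\Omega u_1=0 .$$
The equation then gives $\int_\Omega u_1^2=0$, contrary to Lemma 6. So there is no classical solution.

**Uniqueness fails in $\mathbb R^4$.** Let $f(p)=p_1^2+p_2^2-p_3^2-p_4^2$ and $h=(3-|p|^2)f$. This choice is modelled on the well-known saddle function $f/|p|$, a component of the Lawson–Osserman cone. We have $p\cdot Dh-h=0$ on $|p|=1$.

Let $|p|\le1$. For a unit vector $e\perp p$ in the $p_1p_2$-plane,
$$h_{ee}=2(3-|p|^2)-2f\ge2.$$
For a unit vector $e\perp p$ in the $p_3p_4$-plane, likewise $h_{ee}\le-2$. So $D^2h$ is indefinite on the closed unit ball.

For small $\varepsilon>0$, the function $V=\frac12(|p|^2+1)+\varepsilon h$ is uniformly convex on the ball, and $X=(D^2V)^{-1}-I$ is indefinite there. A partition of unity gives a smooth, even, positive definite matrix field $a(p)$ with $\operatorname{tr}a=1$ and $\operatorname{tr}(aX)=0$ on the ball. Then both $\frac12(|x|^2-1)$ and the Legendre transform of $V$ solve
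$$a^{ij}(Du)\,u_{ij}=1\ \text{ in }\Omega,\qquad u=0,\quad|Du|=1\ \text{ on }\partial\Omega .$$
Their domains are convex, with support functions $1$ and $1+2\varepsilon f$ on the unit sphere. They are not translates of each other.
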